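\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[General position over the Leavitt algebra $L_k(1,2)$]{General position, acyclicity and Steinberg groups\\over the Leavitt algebra $L_k(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
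Let $k$ be a field and $R=L_k(1,2)$. We give a short proof that the groups $\GL_r(R)$, $r\geq1$, are integrally acyclic and that the Steinberg relations present $\GL_r(R)$ whenever $r\geq3$. In particular, $R^\times$ is finitely presented when $k$ is finite. For $k=\F_2$ this is a theorem of Khanh. Both parts rest on one elementary lemma about linear forms. Acyclicity is proved for the linear and affine groups together. The Steinberg kernel is shown to be central by following one vector in general position along a relation.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, let $R=L_k(1,2)$, and let $G$ be the group of units of $R$. Since $R^2\cong R$ as right modules, all the groups $\GL_r(R)$ are isomorphic to $G$. For $r\geq3$, write $\phi_r$ for the canonical map from the Steinberg group $\St_r(R)$ to $\GL_r(R)$. For $k=\F_2$, Khanh \cite[Theorems~4.4, 5.4 and~6.1]{Khanh26} proved that
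$$
\begin{gathered}
H_n(\GL_r(R),\Z)=0\qquad(n\geq1,\ r\geq1),\\
\phi_r:\St_r(R)\longrightarrow\GL_r(R)\ \text{is an isomorphism}\qquad(r\geq3),
\end{gathered}
$$
and deduced that $G$ is finitely presented. We give a simpler proof of these statements. The two displayed assertions are obtained over every field.

The proof in \cite{Khanh26}, which is the only one known to us, starts from the vanishing of the $K$-theory of $R$, due to Ara, Brustenga and Corti\~nas \cite{ABC09}. It passes to finite rank through complexes of ordered frames. The homology of the frame stabilizers is controlled by embedding large finite fields in $R$ and carrying Quillen's weight calculation through two equivariant spectral sequences. The map $\phi_4$ is then inverted by lifting Brown's presentation \cite{Brown84} for the action on a simply connected frame complex, and a theorem of Voronetsky \cite{Voronetsky20} gives the other ranks. Surjectivity comes from the $GE$ property of purely infinite simple rings \cite{AGP02}. Khanh and Thanh \cite{KT26} obtain surjectivity in the same way over any field; a revised version of their preprint also states finite presentability over every finite field.

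We keep the stable calculation and two ideas from \cite{Khanh26}: the standard inclusion is zero on homology, and finitely many frames have a common extension. Sections~\ref{sec:coordinates} and~\ref{sec:frames} give short proofs of both. The second follows from Lemma~\ref{lem:forms}, which says that any finite family of nonzero linear forms has jointly surjective left multiples.

In Section~\ref{sec:acyclicity} we dispense with the calculation of stabilizer homology. With our definition of a frame, the stabilizer of every nonempty frame is isomorphic to the affine group $R\rtimes G$. This group acts in turn on a complex of affine frames, with stabilizers $G$ and $R\rtimes G$. No third group appears, so an induction on the degree proves that both are acyclic. The complexes and the spectral sequence are of the kind used in homological stability, where it is also classical to place an affine group between consecutive linear groups; compare \cite{vdK80,NS90}, and \cite{SW19} for Thompson's group $V$.

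In Section~\ref{sec:steinberg} we prove directly from the Steinberg relations that $\ker\phi_r$ is central, for all $r\geq3$ at once. Given a word in the kernel, we choose a vector whose entries stay left invertible as the letters are applied, and use it to conjugate the word into a subgroup on which centrality is standard. General position has been used for unstable $K_2$ of commutative rings by van der Kallen \cite{vdK77}. The vanishing of $H_1(G)$ and $H_2(G)$ then makes $\phi_r$ bijective. Simple connectivity, the theorems of Brown and Voronetsky, and the $GE$ theorem are not needed.

Apart from textbook material, we quote two results, both also used in \cite{Khanh26}. One is the stable calculation of \cite{ABC09}. The other is the theorem of Krsti\'c and McCool \cite{KM99}, which enters only in Section~\ref{sec:finite-presentation}.

\section{Coordinates and the standard inclusion}
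\label{sec:coordinates}

We work with right modules, write elements of $R^r$ as columns, and take all homology with coefficients in $\Z$. The $k$-algebra $R$ has generators $e,f,e^*,f^*$ and relations
\begin{equation}\label{eq:leavitt}
e^*e=f^*f=1,\qquad e^*f=f^*e=0,\qquad ee^*+ff^*=1.
\end{equation}
It is nonzero, because it acts unitally on any vector space $W$ equipped with an isomorphism $W\oplus W\cong W$. It has a $k$-linear involution $a\mapsto a^*$ that reverses products and exchanges $e,f$ with $e^*,f^*$. By~\eqref{eq:leavitt}, the map $(a,b)\mapsto ea+fb$ is an isomorphism $R^2\to R$. Hence $R^r\cong R$ and $\GL_r(R)\cong G$ for all $r\geq1$.

The following property goes back to Leavitt \cite{Leavitt65}. We include the usual reduction argument.

\begin{lemma}\label{lem:leavitt}
For every nonzero $a\in R$ there are $y,z\in R$ with $yaz=1$.
\end{lemma}

\begin{proof}
By a word we mean a possibly empty word in $e,f$. The relations express $a$ as a linear combination of elements $\alpha\beta^*$ with $\alpha,\beta$ words. Let $N$ bound the lengths of the $\beta$. Since $\sum_{|\gamma|=N}\gamma\gamma^*=1$, some word $\gamma$ of length $N$ has $a\gamma\neq0$, and $a\gamma$ is a linear combination of distinct words. Let $\mu$ be a shortest word occurring in it, with coefficient $\kappa\neq0$. Then $\kappa^{-1}\mu^*a\gamma-1$ is a linear combination of nonempty words $\nu$. Let $m$ bound their lengths and put $\tau=e^mf$. The letter of $\nu\tau$ in position $m+1$ is $e$, so $\tau^*\nu\tau=0$. Therefore $\kappa^{-1}\tau^*\mu^*a\gamma\tau=1$.
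\end{proof}

For the graph with one vertex and two loops over the field $k$, \cite[Theorem~7.6]{ABC09} gives exact sequences
$$
K_n(k)\xrightarrow{\,1-2\,}K_n(k)\longrightarrow K_n(R)\longrightarrow K_{n-1}(k)\xrightarrow{\,1-2\,}K_{n-1}(k).
$$
Thus $\pi_n(B\GL_\infty(R)^+)=K_n(R)=0$ for $n\geq1$. The plus construction does not change homology, and group homology commutes with directed unions, so
\begin{equation}\label{eq:stable}
\varinjlim_r H_n(\GL_r(R))=H_n(\GL_\infty(R))=0\qquad\text{for }n\geq1.
\end{equation}
We need only the following consequence; compare \cite[Proposition~2.3]{Khanh26}.

\begin{proposition}\label{prop:zero}
The homomorphism $G\to\GL_2(R)$, $g\mapsto\diag(1,g)$, is zero on $H_n$ for all $n\geq1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:stable}, a given class in $H_n(G)$ is killed by $g\mapsto\diag(g,I_r)$ for some $r\geq1$. An isomorphism $R^r\cong R$ induces an isomorphism $\GL_{1+r}(R)\cong\GL_2(R)$ taking $\diag(g,I_r)$ to $\diag(g,1)$. So the class is killed by $g\mapsto\diag(g,1)$, and hence by the conjugate map $g\mapsto\diag(1,g)$.
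\end{proof}

\section{Linear forms and frames in general position}
\label{sec:frames}

The next lemma supplies every choice of a vector in general position that we shall make.

\begin{lemma}\label{lem:forms}
Let $M$ be an $R$-module and let $\lambda_1,\ldots,\lambda_s:M\to R$ be nonzero $R$-linear maps. There are $y_1,\ldots,y_s\in R$ such that $(y_1\lambda_1,\ldots,y_s\lambda_s):M\to R^s$ is surjective.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Suppose that $\Lambda=(y_i\lambda_i)_{i<s}$ maps $M$ onto $R^{s-1}$. Choose $u$ with $\lambda_s(u)\neq0$, and then $u'$ with $\Lambda(u')=ee^*\Lambda(u)$. We have
$$
f^*\Lambda(u')=0\qquad\text{and}\qquad e^*\Lambda(u-u')=0,
$$
and $\lambda_s$ is nonzero on $u'$ or on $u-u'$. So there are $t\in\{e^*,f^*\}$ and $v\in M$ with $t\Lambda(v)=0$ and $\lambda_s(v)\neq0$. Lemma~\ref{lem:leavitt} gives $y_s,z$ with $y_s\lambda_s(v)z=1$. The map $(t\Lambda,y_s\lambda_s)$ sends $vz$ to $(0,\ldots,0,1)$, and $t\Lambda$ is surjective because $t$ is right invertible. Hence $(t\Lambda,y_s\lambda_s)$ is surjective.
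\end{proof}

Call a column in $R^r$ \emph{generic} if each of its entries has a left inverse.

\begin{corollary}\label{cor:generic}
For any $g_1,\ldots,g_m\in\GL_r(R)$ there is $u\in R^r$ such that $g_1u,\ldots,g_mu$ are generic.
\end{corollary}

\begin{proof}
The entries of the columns $g_lu$ are nonzero linear forms $\lambda_i(u)$. By Lemma~\ref{lem:forms}, we can arrange that $y_i\lambda_i(u)=1$ for all $i$.
\end{proof}

\begin{definition}\label{def:frame}
Let $M$ be a module isomorphic to $R$. A \emph{frame} in $M$ is a tuple $(v_1,\ldots,v_m)$, $m\geq0$, such that $(v_1,\ldots,v_m,w)$ is a basis of $M$ for some $w\in M$.
\end{definition}

In a basis, one vector $w$ may be replaced by the two vectors $we,wf$, and two vectors $v,w$ may be replaced by the one vector $ve^*+wf^*$. It follows that frames of every length exist and that subtuples of frames are frames. The group $\Aut(M)$ is transitive on the bases of a given length, and therefore on the frames of a given length.

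The following is an affine form of \cite[Proposition~3.3]{Khanh26}.

\begin{proposition}\label{prop:extension}
Given frames $\sigma_1,\ldots,\sigma_s$ in $M$ and vectors $u_1,\ldots,u_s\in M$, there is $v\in M$ such that $(\sigma_i,v-u_i)$ is a frame for every $i$.
\end{proposition}

\begin{proof}
Complete $\sigma_i$ to a basis by one vector, and let $\lambda_i:M\to R$ be the last coordinate. Thus $\lambda_i$ is surjective and $\sigma_i$ is a basis of its kernel. Take $y_i$ as in Lemma~\ref{lem:forms}, and choose $v$ with $y_i\lambda_i(v)=e+y_i\lambda_i(u_i)$ for all $i$.

Fix $i$, put $a=\lambda_i(v-u_i)$, and let $\pi:R\to R$ be left multiplication by $y_i$. Then $\pi$ is surjective and $\pi(a)=e$. Since $e^*\pi(a)=1$ and the kernel of left multiplication by $e^*$ is $fR$, the module $aR$ is free on $a$ and $R=aR\oplus\pi^{-1}(fR)$. The surjection $\pi$ splits, so
$$
\pi^{-1}(fR)\cong fR\oplus\ker\pi\cong R\oplus\ker\pi\cong R.
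$$
Hence $R$ has a basis $(a,b)$. If $\lambda_i(w)=b$, then $(\sigma_i,v-u_i,w)$ is a basis of $M$.
\end{proof}

We define two semisimplicial sets, whose face maps delete entries. The $p$-simplices of $X$ are the frames $(v_0,\ldots,v_p)$ in $R^2$. The $p$-simplices of $Y$ are the \emph{affine frames} in $R$, that is, the tuples $(v_0,\ldots,v_p)$ for which $(v_1-v_0,\ldots,v_p-v_0)$ is a frame in $R$. Deleting $v_0$ preserves this condition when $p\geq1$, because an elementary change of basis shows that $(v_1-v_0,v_2-v_1,\ldots,v_p-v_1)$ is again a frame. Both $X$ and $Y$ have simplices in every dimension.

\begin{corollary}\label{cor:acyclic}
The reduced homology groups of $X$ and of $Y$ all vanish.
\end{corollary}

\begin{proof}
A reduced $p$-cycle $z$ involves finitely many simplices. By Proposition~\ref{prop:extension}, one vertex $v$ can be appended to all of them: take $u_i=0$ in the case of $X$, and take $u_i$ to be the initial vertex of the $i$th simplex in the case of $Y$. The resulting chain has boundary $(-1)^{p+1}z$.
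\end{proof}

\section{Acyclicity of the linear and affine groups}
\label{sec:acyclicity}

We shall apply the following standard observation to each of $X$ and $Y$.

\begin{lemma}\label{lem:edge}
Let a group $\Gamma$ act on a semisimplicial set with vanishing reduced homology. Suppose that for each $p\geq0$ the $p$-simplices form exactly one orbit, and let $\Gamma_p$ be the stabilizer of a $p$-simplex. Let $n\geq1$, and assume that $H_q(\Gamma_p)=0$ for $p\geq1$ and $0<q<n$. Then $H_n(\Gamma_0)\to H_n(\Gamma)$ is surjective.
\end{lemma}

\begin{proof}
The chain complex is a resolution of $\Z$ by the modules $\Z[\Gamma/\Gamma_p]$. It gives a spectral sequence $E^1_{p,q}=H_q(\Gamma_p)\Rightarrow H_{p+q}(\Gamma)$, whose edge map is induced by the inclusion of $\Gamma_0$ \cite[Chapter~VII, \S\S5 and~7]{Brown82}. The row $q=0$ is
$$
\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\cdots,
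$$
so $E^2_{n,0}=0$. By assumption $E^1_{p,n-p}=0$ for $0<p<n$. Only $E^\infty_{0,n}$ remains in total degree $n$.
\end{proof}

Consider the following subgroups of $\GL_2(R)$, where $g$ ranges over $G$ and $b$ over $R$:
$$
D=\left\{\begin{pmatrix}1&0\\0&g\end{pmatrix}\right\},\qquad
J=\left\{\begin{pmatrix}1&b\\0&g\end{pmatrix}\right\},\qquad
A=\left\{\begin{pmatrix}1&0\\b&g\end{pmatrix}\right\}.
$$
For a matrix $Z=(z_{ij})$, put $Z^*=(z_{ji}^*)$. The automorphism $\theta(Z)=(Z^*)^{-1}$ of $\GL_2(R)$ satisfies
\begin{equation}\label{eq:duality}
\theta(A)=J\qquad\text{and}\qquad\theta(D)=D.
\end{equation}
The group $\GL_2(R)$ acts on $X$, and $A$ acts on $Y$ through the affine maps $v\mapsto b+gv$.

\begin{lemma}\label{lem:stabilizers}
Both actions are transitive on the simplices of each dimension. The vertex $(1,0)^{\mathrm t}$ of $X$ has stabilizer $J$, and the vertex $0$ of $Y$ has stabilizer $D$. In both cases, the stabilizer of a simplex of positive dimension is isomorphic to $J$.
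\end{lemma}

\begin{proof}
The vertex stabilizers are immediate. A translation moves any simplex of $Y$ to one of the form $(0,\sigma)$, where $\sigma$ is a frame in $R$, and the stabilizer of $(0,\sigma)$ in $A$ is the stabilizer of $\sigma$ in $D\cong\Aut(R)$. So in both cases it suffices to consider the action of $\Aut(M)$ on the frames of a given length in a module $M\cong R$, and this action is transitive.

Let $W$ be the span of a frame of length $m\geq1$. The stabilizer of the frame consists of the automorphisms that fix $W$ pointwise. Now $W\cong R^m\cong R$, and $W$ has a complement isomorphic to $R$. Hence some isomorphism $M\to R^2$ carries $W$ onto $R\oplus0$, and it carries the stabilizer onto $J$.
\end{proof}

\begin{theorem}\label{thm:acyclicity}
For every field $k$, the groups $\GL_r(R)$, $r\geq1$, and the affine group $A$ are integrally acyclic.
\end{theorem}

\begin{proof}
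We prove that $H_n(G)=H_n(J)=0$ by induction on $n\geq1$. Suppose that $H_q(J)=0$ for $0<q<n$. By Corollary~\ref{cor:acyclic} and Lemma~\ref{lem:stabilizers}, Lemma~\ref{lem:edge} applies to both actions. It shows that $H_n(J)\to H_n(\GL_2(R))$ and $H_n(D)\to H_n(A)$ are surjective. Applying $\theta$ to the second map and using~\eqref{eq:duality}, we find that the inclusions $D\leq J\leq\GL_2(R)$ induce surjections
$$
H_n(D)\twoheadrightarrow H_n(J)\twoheadrightarrow H_n(\GL_2(R)).
$$
The composite is zero by Proposition~\ref{prop:zero}, so $H_n(\GL_2(R))=0$. Since $D\cong G\cong\GL_2(R)$, the group $H_n(D)$ vanishes, and so does its quotient $H_n(J)$. This completes the induction. Finally, $\GL_r(R)\cong G$ and $A\cong J$.
\end{proof}

\section{The Steinberg kernel}
\label{sec:steinberg}

Write $t_{ij}(a)=I_r+aE_{ij}$ for the elementary matrices, $E_r(R)$ for the group they generate, and $\varepsilon$ for the first standard column of $R^r$. If $u\in R^r$ is generic and $2\leq j\leq r$, then $1+cu_j=u_1$ has a solution $c\in R$, and
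\begin{equation}\label{eq:reach}
u=t_{1j}(c)\,t_{21}(u_2)\cdots t_{r1}(u_r)\,\varepsilon.
\end{equation}

\begin{lemma}\label{lem:elementary}
If $r\geq2$, then $E_r(R)=\GL_r(R)$.
\end{lemma}

\begin{proof}
Given $g\in\GL_r(R)$, use Corollary~\ref{cor:generic} to choose $u$ with $u$ and $gu$ generic. By~\eqref{eq:reach}, there are $h,h'\in E_r(R)$ with $u=h\varepsilon$ and $gu=h'\varepsilon$. Then $h'^{-1}gh$ fixes $\varepsilon$, so it lies in $E_r(R)\diag(1,\GL_{r-1}(R))$. By induction on $r$, the group $\GL_r(R)$ is generated by $E_r(R)$ and $\diag(1,\ldots,1,G)$.

Invertible diagonal matrices normalize $E_r(R)$. Hence $E_r(R)$ is normal, and $\diag(1,\ldots,1,G)$ maps onto the quotient. So does its conjugate $\diag(G,1,\ldots,1)$. These two subgroups commute, so the quotient is abelian. It is trivial because $H_1(\GL_r(R))=0$.
\end{proof}

From now on let $r\geq3$, and put $[x,y]=xyx^{-1}y^{-1}$. The group $S=\St_r(R)$ is generated by symbols $X_{ij}(a)$, with $1\leq i\neq j\leq r$ and $a\in R$, subject to
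\begin{align*}
X_{ij}(a)X_{ij}(b)&=X_{ij}(a+b),\\
[X_{ij}(a),X_{lm}(b)]&=1&&(j\neq l,\ i\neq m),\\
[X_{ij}(a),X_{jl}(b)]&=X_{il}(ab)&&(i\neq l).
\end{align*}
It acts on $R^r$ through the homomorphism $\phi_r:X_{ij}(a)\mapsto t_{ij}(a)$, whose kernel we denote by $N$.

For a row $y=(y_2,\ldots,y_r)$ and a column $w=(w_2,\ldots,w_r)^{\mathrm t}$, put
$$
U(y)=\prod_{j\geq2}X_{1j}(y_j)\qquad\text{and}\qquad L(w)=\prod_{i\geq2}X_{i1}(w_i).
$$
The maps $U$ and $L$ are homomorphisms from the additive groups of rows and columns. Their images $\mathcal U$ and $\mathcal L$ generate $S$, since $X_{ij}(a)=[X_{i1}(a),X_{1j}(1)]$ for $i,j\geq2$. Let $Q$ be the subgroup generated by the $X_{ij}(a)$ with $i,j\geq2$. For $q\in Q$, write $\phi_r(q)=\diag(1,\bar q)$. Then
\begin{equation}\label{eq:conjugation}
qU(y)q^{-1}=U(y\bar q^{-1})\qquad\text{and}\qquad qL(w)q^{-1}=L(\bar qw),
\end{equation}
as the defining relations show when $q$ is a generator. Thus $P=\mathcal UQ$ is a subgroup of $S$. It fixes $\varepsilon$ and contains every $X_{ij}(a)$ with $j\neq1$.

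The next lemma is the classical argument for the centrality of stable $K_2$ \cite[Theorem~5.1]{Milnor71}; see also \cite[Lemma~5.2]{Khanh26}.

\begin{lemma}\label{lem:central-part}
The subgroup $N\cap P$ is central in $S$.
\end{lemma}

\begin{proof}
If $U(y)q$ maps to the identity matrix, then $\bar q=I_{r-1}$ and $y=0$. By~\eqref{eq:conjugation}, $q$ centralizes $\mathcal U$ and $\mathcal L$, which generate $S$.
\end{proof}

We shall conjugate an arbitrary element of $N$ into $P$ by means of the subset
$$
\Omega=\mathcal U\mathcal LP\subseteq S.
$$
By~\eqref{eq:conjugation} we have $P\Omega=\Omega$, and by~\eqref{eq:reach} every generic column belongs to $\Omega\varepsilon$.

\begin{lemma}\label{lem:cell}
Let $g\in\Omega$, and suppose that $g\varepsilon$ is generic.
\begin{enumerate}
\item If $g'\in\Omega$ and $g'\varepsilon=g\varepsilon$, then $g^{-1}g'\in P$.
\item For every generator $x=X_{ij}(a)$ of $S$, one has $xg\in\Omega$.
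\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may discard right factors from $P$ and write $g=U(y)L(w)$ and $g'=U(y')L(w')$. The column $g\varepsilon$ has first entry $1+yw$, followed by the entries of $w$. Hence $w'=w$, the row $d=y'-y$ satisfies $dw=0$, and
$$
g^{-1}g'=L(w)^{-1}U(d)L(w).
$$
Choose $t$ with $tw_2=1$ and put $q=\prod_{i\geq3}X_{i2}(-w_it)\in Q$. Conjugation by $q$ preserves $P$ and replaces $(d,w)$ by $(d\bar q^{-1},\bar qw)$, where $\bar qw=(w_2,0,\ldots,0)^{\mathrm t}$. It therefore suffices to show that $\ell^{-1}U(d)\ell\in P$ when $\ell=X_{21}(w_2)$ and $d_2w_2=0$. In this case $[X_{32}(d_2),\ell]=X_{31}(d_2w_2)=1$, so
$$
\ell^{-1}X_{32}(d_2)\ell=X_{32}(d_2)\in P.
$$
For $j\geq3$ and $b\in R$, we also have
$$
\ell^{-1}X_{1j}(b)\ell=X_{2j}(-w_2b)X_{1j}(b)\in P.
$$
Since $U(d)=[X_{13}(1),X_{32}(d_2)]\prod_{j\geq3}X_{1j}(d_j)$, the assertion follows.

(2) As $P\Omega=\Omega$, we need only treat $x=X_{i1}(a)$. Since $r\geq3$, there is an index $j\notin\{1,i\}$. By~\eqref{eq:reach}, we have $g\varepsilon=X_{1j}(c)L(w)\varepsilon$ for some $c$ and $w$, and part~(1) gives $g\in X_{1j}(c)L(w)P$. The relation $[X_{i1}(a),X_{1j}(c)]=X_{ij}(ac)$ now yields
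\[
xg\in X_{ij}(ac)X_{1j}(c)\cdot X_{i1}(a)L(w)\cdot P\subseteq P\mathcal LP\subseteq\Omega.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:central}
The kernel $N$ is central in $S$.
\end{proposition}

\begin{proof}
Write $z\in N$ as a product $x_m\cdots x_1$ of generators, and put $z_l=x_l\cdots x_1$, with $z_0=1$. By Corollary~\ref{cor:generic}, there is a column $u$ such that $z_0u,\ldots,z_mu$ are all generic. Choose $g\in\Omega$ with $g\varepsilon=u$. Lemma~\ref{lem:cell}(2) shows successively that $z_1g,\ldots,z_mg=zg$ lie in $\Omega$. Since $zg\varepsilon=g\varepsilon$, Lemma~\ref{lem:cell}(1) gives $g^{-1}zg\in N\cap P$. This element is central by Lemma~\ref{lem:central-part}, and hence so is $z$.
\end{proof}

\begin{theorem}\label{thm:steinberg}
For every field $k$ and every $r\geq3$, the homomorphism $\phi_r$ maps $\St_r(R)$ isomorphically onto $\GL_r(R)$.
\end{theorem}

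\begin{proof}
Lemma~\ref{lem:elementary} gives surjectivity. The resulting extension of $\GL_r(R)$ by $N$ has an exact sequence
$$
H_2(\GL_r(R))\longrightarrow N/[S,N]\longrightarrow H_1(S);
$$
see \cite[Chapter~VII, Corollary~6.4]{Brown82}. The left term vanishes by Theorem~\ref{thm:acyclicity}, and the right term vanishes because every generator of $S$ is a commutator. Thus $N=[S,N]$, which is trivial by Proposition~\ref{prop:central}.
\end{proof}

\section{Finite presentability of the unit group}
\label{sec:finite-presentation}

The last step is the same as in \cite[\S6]{Khanh26}. Krsti\'c and McCool \cite[Theorem~3]{KM99} proved that if $B$ is finitely presented as an associative unital ring, then $\St_r(B)$ is a finitely presented group for each $r\geq4$.

\begin{theorem}\label{thm:finite-presentation}
If $k$ is finite, then $L_k(1,2)^\times$ is finitely presented.
\end{theorem}

\begin{proof}
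As a ring, $R$ is generated by the elements of $k$ and by $e,f,e^*,f^*$. A finite set of defining relations consists of the addition and multiplication tables of $k$, the relation $1_k=1$, the relations making $k$ commute with the four letters, and~\eqref{eq:leavitt}. So $\St_5(R)$ is finitely presented, and $\St_5(R)\cong\GL_5(R)\cong G$ by Theorem~\ref{thm:steinberg}.
\end{proof}

For $k=\F_2$, the presentation of $\St_5(R)$ that comes from \cite{KM99} is written out in \cite[Appendix~A]{Khanh26}. Theorem~\ref{thm:steinberg} with $r=5$ is what identifies it as a presentation of $G$.

\end{document}
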